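\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sF}{\mathsf F}
\newcommand{\sE}{\mathsf E}
\newcommand{\MRp}{\mathrm{MR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal conditions for critical singular perturbations]{Optimal conditions for maximal regularity under critical singular perturbations}
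\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ have maximal $L^p$-regularity, and let $B$ be a time-dependent lower order operator with $\|B(t)\|\le b(t)$. Theewis and Veraar showed that maximal regularity survives if $b$ lies in the critical space $L^q$. We prove two characterizations. First, the weakest rearrangement invariant condition is $t^{1/q}b^*(t)\to0$, and we find the sharp growth of the regularity constant. Second, if $A$ is bounded and measurable in time, then $b$ is an admissible majorant exactly when an explicit scalar Volterra operator is quasinilpotent. Both results allow temporal weights and mixed-scale perturbations, and neither needs an auxiliary operator or spaces beyond the domain of $A$.
\end{abstract}

\maketitle

\section{Introduction}

Maximal $L^p$-regularity is a basic tool for nonlinear parabolic problems; see \cite{HNVW} for the general theory. This paper concerns its stability in the problem
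\begin{equation}\label{eq:main}
u'+Au+Bu=f\quad\text{on }(0,T),\qquad u(0)=0.
\end{equation}
Here $X_1\hookrightarrow X_0$ are Banach spaces, and $A\colon[0,T]\to\calL(X_1,X_0)$ has maximal $L^p$-regularity. The perturbation acts between real interpolation spaces,
\[
B(t)\colon X_{1-\alpha,1}\to X_{\gamma,\infty},\qquad \|B(t)\|\le b(t),
\]
with the conventions $X_{1,1}=X_1$ and $X_{0,\infty}=X_0$. The function $b$ may be unbounded, and scaling singles out the exponent $q$ with $\frac1q=\alpha+\gamma$. The case $\alpha=0$, $\gamma=\frac12$ is the linearized skeleton equation of large deviations theory.

Pr\"uss and Schnaubelt \cite[Th.\ 3.1]{PS} treated $\gamma=0$ for continuous $A$ and $b\in L^r$ with $r>q$; see also \cite{Am}. Theewis and Veraar reached $b\in L^q$ for measurable $A$, both for $\gamma=0$ \cite[Th.\ 2.5]{TV} and for $\alpha=0$ \cite[Th.\ 3.11]{TV}, and they outlined the combined case in \cite[Rem.\ 3.22]{TV}. To our knowledge these are the strongest abstract results so far. For $\gamma>0$ they require auxiliary operators with maximal regularity on a scale extending beyond $X_1$, or at least an analytic generator with domain $X_1$ \cite[Rem.\ 3.21]{TV}.

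We ask which functions $b$ can be allowed, and we give two answers:
\begin{enumerate}[\rm(1)]
\item the optimal integrability condition, for families $A$ that may be unbounded in time;
\item a necessary and sufficient condition on $b$ itself, for bounded measurable $A$.
\end{enumerate}
The next two subsections describe them in the unweighted setting.

\subsection{The optimal integrability condition}
Let $b^*$ denote the decreasing rearrangement of $b$.

\begin{theorem}\label{thm:I}
Let $1<p<q<\infty$ and let $b\colon[0,T]\to[0,\infty)$ be measurable. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $t^{1/q}b^*(t)\to0$ as $t\downarrow0$.
\item $A+B$ has maximal $L^p$-regularity whenever $A$ has it and $B\colon[0,T]\to\calL(X_{1-1/q,1},X_0)$ is strongly measurable, with norm dominated by a function equimeasurable with $b$.
\end{enumerate}
If $b\in L^{q,\sigma}$ with $q\le\sigma<\infty$, the regularity constant of $A+B$ is at most $C\exp(C\|b\|_{L^{q,\sigma}}^\sigma)$. This growth is attained, up to the value of $C$.
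\end{theorem}

This follows from Corollary \ref{cor:Lorentz} and Proposition \ref{prop:sharp}, which cover all $\alpha<\frac1p$ and $\gamma<1-\frac1p$. Outside that range not even $b\in L^q$ suffices (Remark \ref{rem:range}). For $\sigma=q$, the proof in \cite{TV} gives a constant of order $\Gamma(C\|b\|_{L^q}^q)$, so we also remove a logarithm from the exponent.

\subsection{The exact condition}
Let $I^\delta$ be the Riemann--Liouville integral of order $\delta$, with $I^0$ the identity, and put
\[
V_b\phi\coloneqq I^\gamma\big(b\,I^\alpha\phi\big).
\]

\begin{theorem}\label{thm:II}
Let $p\in(1,\infty)$ and $\alpha,\gamma\ge0$ with $0<\alpha+\gamma<1$. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $V_b$ is bounded on $L^p(0,T)$ and has spectral radius zero.
\item For every bounded measurable $A$ with maximal $L^p$-regularity, every $B$ with $\|B(\cdot)\|\le b$, and every $f\in L^p(0,T;X_0)$, problem \eqref{eq:main} has a solution in $L^p(0,T;X_1)$.
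\end{enumerate}
In that case $A+B$ has maximal regularity in the sense of Definition \ref{def:MR}, which for $\gamma=0$ is ordinary maximal $L^p$-regularity.
\end{theorem}

This is contained in Theorem \ref{thm:exact}. Condition (1) says that the scalar equation $\phi=\psi+cV_b\phi$ can be solved by iteration for every $c$. It does not force $b$ to be small on short intervals, so it reaches perturbations to which gluing of local solutions does not apply (Remark \ref{rem:example}). Table \ref{tab} compares the results.

\begin{table}[ht]
\centering
\caption{Conditions on $b$, without temporal weights}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}\hline
& $A$ & Range & Condition & Necessary?\\\hline
\cite{TV} & may be unbounded & $\alpha<\frac1p$, $\gamma<\frac1{p'}$ & $b\in L^q$ & no\\\hline
Cor.\ \ref{cor:Lorentz} & may be unbounded & $\alpha<\frac1p$, $\gamma<\frac1{p'}$ & $t^{1/q}b^*(t)\to0$ & up to rearrangement\\\hline
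Th.\ \ref{thm:exact} & bounded & $0<\alpha+\gamma<1$ & $V_b$ quasinilpotent & yes\\\hline
\end{tabular}
\end{table}

For unbounded $A$ we characterize only the rearrangement invariant conditions; Theorem \ref{thm:II} is false in that class. We do not revisit the limiting cases \cite[Th.\ 2.6 and 4.3]{TV}, where the trace space replaces $X_{1-\alpha,1}$ or $X_{\gamma,\infty}$.

Several ideas are borrowed. The splitting in Proposition \ref{prop:S} is the transference argument of \cite[Lem.\ 3.14]{TV}, with the auxiliary equation replaced by an explicit formula. Smallness of a coefficient placed between fractional integrals is familiar from the theory of singular drifts, e.g.\ \cite{Kz}. Section \ref{sec:exact} uses Lipschitz truncation \cite{AF,Le}, Gehring's argument \cite{Ge}, and a good-$\lambda$ inequality in the style of \cite{CP}. Its final step was suggested by Kingman's log-convexity of the spectral radius \cite{Ki}.

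\section{Mixed-scale maximal regularity}

\subsection{Setting}
Throughout, $T\in(0,\infty)$, $p\in(1,\infty)$, $\kappa\in[0,p-1)$, $\alpha,\gamma\ge0$, and
\[
\tfrac1q\coloneqq\alpha+\gamma\in(0,1),\qquad\theta_\kappa\coloneqq1-\tfrac{1+\kappa}p .
\]
The embedding $X_1\hookrightarrow X_0$ is dense and continuous. The spaces $X_{\theta,r}=(X_0,X_1)_{\theta,r}$ are normed through the $K$-functional \cite{BL}, and we put $D\coloneqq X_{1-\alpha,1}$ and $R\coloneqq X_{\gamma,\infty}$, with the conventions above. Functions are extended by zero to $t<0$. Unless stated otherwise, constants in $\lesssim$ depend only on $p,\kappa,\alpha,\gamma$.

Multiplying the norm of $X_1$ by $\lambda$ multiplies the norm of $\calL(D,R)$ by $\lambda^{1/q-1}$. Hence a constant factor in front of $b$ is immaterial in statements about all couples $(X_0,X_1)$.

Let $\mathrm dm=t^\kappa\dd t$ and $\sL\coloneqq L^p((0,T),m)$. Write $I^\delta\phi(t)=\Gamma(\delta)^{-1}\int_0^t(t-s)^{\delta-1}\phi(s)\dd s$. Let $\MRp$ be the space of $z\in\sL(X_1)$ with $z'\in\sL(X_0)$, and let $\MRp_0$ be the subspace where $z(0)=0$. For such $z$ we set
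\[
[z](t)\coloneqq\|z(t)\|_{X_1}+\|z'(t)\|_{X_0}.
\]
Let $\sN$ be the Banach space of strongly measurable $h\colon(0,T)\to R$ for which
\[
\|h\|_\sN\coloneqq\big\|I^\gamma\|h(\cdot)\|_R\big\|_\sL<\infty .
\]
Such $h$ are integrable on $(0,\tau)$ for every $\tau<T$. Our spaces of data and solutions are
\[
\sF\coloneqq\sL(X_0)+\sN,\qquad
\sE\coloneqq\{u\in\sL(X_1)\cap W^{1,1}_{\rm loc}([0,T);X_0):u'\in\sF,\ u(0)=0\},
\]
with $\|u\|_\sE=\|u\|_{\sL(X_1)}+\|u'\|_\sF$. A subscript $\tau$ indicates the same space over $(0,\tau)$. Solutions are always locally absolutely continuous in $X_0$ and satisfy the equation a.e.

\begin{definition}\label{def:MR}
A family $\mathcal A\colon[0,T]\to\calL(X_1,X_0)$ has \emph{maximal $\sF$-regularity with constant $M$} if $u'+\mathcal Au=f$ has a solution $u\in\sE$ for every $f\in\sF$, and if, for each $\tau\le T$, every solution $u\in\sE_\tau$ satisfies $\|u\|_{\sE_\tau}\le M\|f\|_{\sF_\tau}$.
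\end{definition}

For $\gamma=0$ we have $\sF=\sL(X_0)$ and $\sE=\MRp_0$. We then speak of \emph{maximal $\sL$-regularity}. This is the weighted maximal $L^p$-regularity of \cite[Def.\ 2.1]{TV}.

\begin{assumption}\label{ass}
The families $A\colon[0,T]\to\calL(X_1,X_0)$ and $B\colon[0,T]\to\calL(D,R)$ are strongly measurable in the strong operator topology, and:
\begin{enumerate}[\rm(1)]
\item $A$ has maximal $\sL$-regularity with constant $M$.
\item If $\gamma>0$, then $\|Au\|_{\sL_\tau(X_0)}\le C_A\|u\|_{\sE_\tau}$ for all $\tau\le T$ and $u\in\sE_\tau$. If $\gamma=0$, we put $C_A=0$.
\item $\|B(t)\|_{\calL(D,R)}\le b(t)$, where $b\colon[0,T]\to[0,\infty)$ is measurable.
\end{enumerate}
\end{assumption}

We write $M_A\coloneqq(1+M)(1+C_A)$. Condition (2) is automatic for bounded $A$. For $\gamma<\theta_\kappa$, Lemma \ref{lem:trace} shows that it follows from the mapping property in \cite[Ass.\ 3.7]{TV}.

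\subsection{Pointwise estimates and traces}

\begin{lemma}\label{lem:point}
Let $h\in\sN$ and $H=I^\gamma\|h\|_R$. There is $v\in\sE$, with $v=0$ if $\gamma=0$, such that
\begin{equation}\label{eq:v}
\|v\|_{X_1}+\|v'-h\|_{X_0}\lesssim H\quad\text{a.e.},
\end{equation}
and such that, whenever $z\in\MRp_0$, $u=v+z$ and $g\ge H+[z]$,
\begin{align}
K(\eta,u(t))&\lesssim\int_0^\eta(\eta/s)^\gamma g(t-s)\dd s,&&\eta>0,\ t<T,\label{eq:K}\\
\|u(t)\|_D&\lesssim I^\alpha g(t)&&\text{for a.e.\ }t.\label{eq:D}
\end{align}
Every $u\in\sE$ satisfies \eqref{eq:K} and \eqref{eq:D} for some $g$ with $\|g\|_\sL\lesssim\|u\|_\sE$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ and $G=\|h\|_R$. Write $h$ as a series of countably valued functions whose norms sum to $\lesssim G$, and apply the $J$-method to each value. This gives strongly measurable $h_n\colon(0,T)\to X_1$, $n\in\mathbb Z$, with
\[
h=\sum_nh_n\ \text{ in }X_0,\qquad 2^n\|h_n\|_{X_0}+\|h_n\|_{X_1}\lesssim2^{n(1-\gamma)}G .
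\]
Put $v_n(t)=\int_0^te^{-2^ns}h_n(t-s)\dd s$ and $v=\sum_nv_n$. We have $v_n'=h_n-2^nv_n$ and $\sum_n2^{n(1-\gamma)}e^{-2^ns}\lesssim s^{\gamma-1}$. Hence the series converges in $\sL(X_1)$ and in $W^{1,1}_{\rm loc}([0,T);X_0)$, and \eqref{eq:v} holds. Moreover,
\[
\sum_n\min(1,\eta2^n)2^{-n\gamma}e^{-2^ns}\lesssim\min(\eta^\gamma,\eta s^{\gamma-1})
\lesssim\int_0^{\min(\eta,s)}(\eta/r)^\gamma(s-r)^{\gamma-1}\dd r .
\]
Integrating against $G(t-s)$ gives \eqref{eq:K} for $v$, with $H$ in place of $g$.

For $z$, subtracting its average over $(t-\eta,t)$ shows that $K(\eta,z(t))\le\int_0^\eta[z](t-s)\dd s$. This proves \eqref{eq:K}, also when $\gamma=0$.

If $\alpha=0$, then \eqref{eq:D} follows from \eqref{eq:v}. If $\alpha>0$, then, since $\alpha+\gamma<1$,
\[
\|u(t)\|_D=\int_0^\infty\eta^{\alpha-2}K(\eta,u(t))\dd\eta\lesssim\int_0^ts^{-\gamma}g(t-s)\int_s^\infty\eta^{\alpha+\gamma-2}\dd\eta\dd s\lesssim I^\alpha g(t).
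\]
Finally, let $u\in\sE$ and write $u'=f_0+h$ with $\|f_0\|_{\sL(X_0)}+\|h\|_\sN\le2\|u'\|_\sF$. By \eqref{eq:v}, $z=u-v$ lies in $\MRp_0$, and $\|[z]\|_\sL\lesssim\|u\|_\sE$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $\gamma<\theta_\kappa$, every $u\in\sE$ belongs to $C([0,T];X_{\theta_\kappa,p})\cap C((0,T];X_{1-1/p,p})$, and
\[
\|u(t)\|_{X_{\theta_\kappa,p}}+t^{\kappa/p}\|u(t)\|_{X_{1-1/p,p}}\lesssim\|u\|_\sE .
\]
\end{lemma}

\begin{proof}
We must bound $\int_0^\infty(\eta^\kappa+t^\kappa)\big(K(\eta,u(t))/\eta\big)^p\dd\eta$. By \eqref{eq:K} and Hardy's inequality, which applies as $\gamma<1-\frac1p$, the part $\eta\le t/2$ is $\lesssim t^\kappa\int_{t/2}^tg^p\lesssim\|g\|_\sL^p$. For $\eta>t/2$, H\"older's inequality gives $K(\eta,u(t))\lesssim\eta^\gamma t^{\theta_\kappa-\gamma}\|g\|_\sL$. Since $\gamma<\theta_\kappa$, this part is also $\lesssim\|g\|_\sL^p$.

The continuity is known for $u\in\MRp_0$ \cite[Cor.\ L.4.6]{HNVW}, and $\MRp_0$ is dense in $\sE$. Indeed, let $u'=f_0+h$, and let $v^k$ be given by Lemma \ref{lem:point} for $h\one_{\{\|h\|_R>k\}}$. Then $u-v^k\in\MRp_0$, and $\|v^k\|_\sE\to0$ by dominated convergence.
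\end{proof}

\subsection{The unperturbed problem}

\begin{proposition}\label{prop:S}
Let Assumption \ref{ass} hold. For each $f\in\sF$, the equation $u'+Au=f$ has a unique solution $Sf\in\sE$. Let $f=f_0+h$ and $H=\|f_0\|_{X_0}+I^\gamma\|h\|_R$. Then there is $z\in\MRp_0$ such that $g=H+[z]$ satisfies
\begin{equation}\label{eq:S}
\|Sf\|_D\lesssim I^\alpha g\ \text{ a.e.},\qquad \|Sf\|_{\sE_\tau}\lesssim\|g\|_{\sL_\tau}\lesssim M_A\|H\|_{\sL_\tau}\quad(\tau\le T).
\end{equation}
If $A$ is bounded, then also $\|z'+Az\|_{X_0}\lesssim(1+\sup_t\|A(t)\|)H$ a.e.
\end{proposition}

\begin{proof}
Take $v$ from Lemma \ref{lem:point}, so that $\|v\|_{\sE_\tau}\lesssim\|H\|_{\sL_\tau}$. Let $z\in\MRp_0$ solve
\[
z'+Az=f_0+(h-v')-Av .
\]
The right-hand side has norm $\lesssim(1+C_A)\|H\|_{\sL_\tau}$ in $\sL_\tau(X_0)$. Thus $Sf=v+z$ has the stated properties. If $u\in\sE$ and $u'+Au=0$, then $u\in\MRp_0$ by Assumption \ref{ass}(2), so $u=0$.
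\end{proof}

Suppose now that $V_b$ is bounded on $\sL$. By \eqref{eq:D}, $B$ maps $\sE$ boundedly into $\sN$. Therefore $u\in\sE$ solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:red}
u=S(f-h),\qquad h\in\sN,\qquad(1+BS)h=BSf .
\end{equation}
All hypotheses used below pass to $(0,\tau)$ with the same constants. So, to prove maximal $\sF$-regularity, it suffices to invert $1+BS$ on $\sN$ with a bound depending only on those constants.

\begin{remark}[Initial values]\label{rem:initial}
Suppose that $V_b$ is bounded, that $\alpha<\frac{1+\kappa}p$, and that $A$ maps $\MRp$ boundedly into $\sL(X_0)$. Then any $u_0\in X_{\theta_\kappa,p}$ can be prescribed. By the $J$-method, $u_0=\sum_{n\in\mathbb Z}x_n$, where $a_n=2^n\|x_n\|_{X_0}+\|x_n\|_{X_1}$ satisfies $\|(2^{-n(1+\kappa)/p}a_n)\|_{\ell^p}\lesssim\|u_0\|_{X_{\theta_\kappa,p}}$. Put
\[
z_0(t)=\sum_ne^{-2^nt}x_n,\qquad\psi(t)=\sum_n(2^nt)^{-\alpha}e^{-2^nt}a_n .
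\]
Schur's test gives $\|[z_0]\|_\sL+\|\psi\|_\sL\lesssim\|u_0\|_{X_{\theta_\kappa,p}}$. Since $\psi$ decreases, $\|z_0(t)\|_D\lesssim t^\alpha\psi(t)\lesssim I^\alpha\psi(t)$. Hence $Bz_0\in\sN$, and subtracting $z_0$ reduces the problem to \eqref{eq:main}.
\end{remark}

\section{Perturbations under integrability conditions}

\subsection{Main result}
The norm of $V_b$ is always taken in $\calL(\sL)$.

\begin{theorem}\label{thm:local}
There is $c=c(p,\kappa,\alpha,\gamma)>0$ with the following property. Let Assumption \ref{ass} hold, and suppose that $(0,T)$ is partitioned into consecutive intervals $J_1,\dots,J_N$ with $\|V_{b\one_{J_j}}\|\le c/M_A$ for all $j$. Then $A+B$ has maximal $\sF$-regularity with constant $\lesssim2^NM_A$.
\end{theorem}

\begin{corollary}\label{cor:Lorentz}
Let Assumption \ref{ass} hold with $\alpha<\frac1p$ and $\gamma<\theta_\kappa$. There is $c'=c'(p,\kappa,\alpha,\gamma)>0$ such that $A+B$ has maximal $\sF$-regularity whenever
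\[
\limsup_{t\downarrow0}t^{1/q}b^*(t)<c'/M_A .
\]
If $b\in L^{q,\sigma}$ with $q\le\sigma<\infty$, the constant is at most $CM_A\exp\big(CM_A^\sigma\|b\|_{L^{q,\sigma}}^\sigma\big)$, where $C=C(p,\kappa,\alpha,\gamma,\sigma)$.
\end{corollary}

\subsection{Proofs of Theorem \ref{thm:local} and Corollary \ref{cor:Lorentz}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Step 1 (a weighted bound).} Let $\eps=c/M_A$, and let $\rho=2^{-j}$ on $J_j$. The block $\one_{J_{j+k}}V_b\one_{J_j}$ vanishes for $k<0$. For $k\ge0$ it involves only the values of $b$ on $J_j\cup\dots\cup J_{j+k}$, so its norm is at most $(k+1)\eps$. For fixed $k$ the blocks act between disjoint intervals, so their sum over $j$ obeys the same bound. Hence
\[
\|\rho V_bg\|_\sL\le\sum_{k\ge0}2^{-k}(k+1)\eps\|\rho g\|_\sL=4\eps\|\rho g\|_\sL .
\]

\emph{Step 2 (contraction).} Give $\sN$ the equivalent norm $\|h\|_\rho=\|\rho I^\gamma\|h\|_R\|_\sL$. Let $f,H,g$ be as in Proposition \ref{prop:S}. The function $\rho^p$ is a positive combination of functions $\one_{(0,\tau)}$, so \eqref{eq:S} gives $\|\rho g\|_\sL\lesssim M_A\|\rho H\|_\sL$. Thus
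\[
\|BSf\|_\rho\lesssim\|\rho V_bg\|_\sL\lesssim c\|\rho H\|_\sL .
\]
Choose $c$ so that $\|BSf\|_\rho\le\frac12\|\rho H\|_\sL$. In particular, $BS$ has norm at most $\frac12$ on $(\sN,\|\cdot\|_\rho)$. So \eqref{eq:red} has a unique solution $h$, and $\|h\|_\sN\le2^N\|h\|_\rho\le2^N\|H\|_\sL$. Now \eqref{eq:S} gives $\|u\|_\sE\lesssim2^NM_A\|f\|_\sF$.
\end{proof}

We use the Stein--Weiss inequality \cite{SW}: if $1<r\le s<\infty$, $0\le\mu\le\mu'<1-\frac1r$ and $\delta=\frac1r-\frac1s+\mu'-\mu\in(0,1)$, then
\begin{equation}\label{eq:SW}
\|t^\mu I^\delta\phi\|_{L^s}\le C\|t^{\mu'}\phi\|_{L^r}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:Lorentz}]
Let $\mu=\mu'=\kappa/p$, $\frac1s=\frac1p-\alpha$ and $\frac1r=\frac1p+\gamma$. The hypotheses say that $s<\infty$ and $\mu<1-\frac1r$. By \eqref{eq:SW} for nearby exponents and real interpolation,
\[
t^\mu I^\alpha t^{-\mu}\colon L^p\to L^{s,p}\quad\text{and}\quad t^\mu I^\gamma t^{-\mu}\colon L^{r,p}\to L^p
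\]
are bounded. This is trivial for order zero. H\"older's inequality $L^{q,\infty}\cdot L^{s,p}\subset L^{r,p}$ now yields
\begin{equation}\label{eq:weak}
\|V_b\|\lesssim\|b\|_{L^{q,\infty}} .
\end{equation}
Since $\|b\one_J\|_{L^{q,\infty}}\le\sup_{t<|J|}t^{1/q}b^*(t)$, Theorem \ref{thm:local} applies to any fine enough partition.

For the last claim put $\Phi(J)=\int_0^\infty\lambda^{\sigma-1}|J\cap\{b>\lambda\}|^{\sigma/q}\dd\lambda$. This quantity is comparable to $\|b\one_J\|_{L^{q,\sigma}}^\sigma$, and $\|b\one_J\|_{L^{q,\infty}}^\sigma\le\sigma\Phi(J)$. It is continuous in the endpoints of $J$, and it is superadditive because $\sigma\ge q$. So, for any $\eps>0$, there is a partition into $N\le1+\eps^{-\sigma}\Phi((0,T))$ intervals with $\Phi(J_j)\le\eps^\sigma$. Take $\eps$ to be a small multiple of $1/M_A$.
\end{proof}

\begin{remark}[Comparison with {\cite[Th.\ 3.11]{TV}}]
Let $(r,\nu,\gamma)$ be admissible in the sense of \cite[Def.\ 3.1]{TV}. After lowering $\gamma$, we may assume that $\gamma=\frac{1+\nu}r-\frac{1+\kappa}p$, which lies in $(0,\theta_\kappa)$. Then \eqref{eq:SW} gives $L^r(0,T,t^\nu;R)\hookrightarrow\sN$. For $\alpha=0$, H\"older's inequality therefore bounds $\|V_b\|$ by the weighted norm of $b$ in \cite[Ass.\ 3.9]{TV}.

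Finite sums $B=\sum_iB_i$ with $\alpha_i+\gamma_j<1$ for all $i,j$ need only notational changes. One uses $\prod_i\sN_i$ in \eqref{eq:red}, together with $v=\sum_iv_i$, $H=\|f_0\|_{X_0}+\sum_iI^{\gamma_i}\|h_i\|_{R_i}$ and $\sum_iV_{b_i}$. So Theorem \ref{thm:local}, Lemma \ref{lem:trace} and Remark \ref{rem:initial} give the well-posedness and the $\sL(X_1)$ and trace estimates of \cite[Th.\ 3.11]{TV}. Neither the spaces $X_{1+\gamma}$ nor the auxiliary operators are needed.
\end{remark}

\subsection{Optimality}
In this subsection constants may also depend on $T$ and $\sigma$.

\begin{proposition}\label{prop:sharp}
Let $\alpha<\frac1p$ and $\gamma<\theta_\kappa$.
\begin{enumerate}[\rm(1)]
\item Suppose that $\limsup_{t\downarrow0}t^{1/q}b^*(t)>0$. Then there are $A$ and $B$ satisfying Assumption \ref{ass} with majorant $b^*(T-\cdot)$, and a constant function $f$, such that \eqref{eq:main} has no solution in $\sL(X_1)$. Moreover, $A$ maps $\MRp$ boundedly into $\sL(X_0)$.
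\item Let $q\le\sigma<\infty$. There are a time-independent $A$ with maximal $\sL$-regularity, and $B_N$ with majorants $b_N$, such that $\|b_N\|_{L^{q,\sigma}}^\sigma\eqsim N$ and the regularity constant of $A+B_N$ is $\gtrsim2^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1 (a cascade).} Let $s_1\le T/4$, $0<s_{n+1}\le s_n/2$ and $J_n=(T-s_n,T-s_n/2)$. On $X_0=\ell^p$ let $A_0=\operatorname{diag}(1/s_n)$, and let $X_1=D(A_0)$ with norm $\|A_0x\|_{X_0}$. In each coordinate the solution is controlled by the maximal function, so $A_0$ has maximal $\sL$-regularity. Define
\[
Q(t)x=s_n^{-1}x_ne_n\quad(t\in J_n),\qquad P(t)x=s_{n+1}^{-1/p}s_n^{-1/p'}x_ne_{n+1}\quad(t\in J_{n+1}),
\]
and let both vanish at all other times. We have $|x_n|\le K(s_n,x)\lesssim s_n^{1-\alpha}\|x\|_D$ and $\|e_n\|_R\le s_n^{-\gamma}$. Hence $\|Q(t)\|_{\calL(D,R)}\lesssim s_n^{-1/q}$ on $J_n$.

Let $\eps>0$ and $\Lambda>1$, and let $u$ solve $u'+(A_0-\eps P-\Lambda Q)u=e_1$ with $u(0)=0$. The system is triangular, so it determines the functions $\xi_n=s_n^{-1/p'}u_n$, and they are nonnegative. Put $a_n=\xi_n(T-s_n/2)$, and note that $a_1>0$. Since $\xi_n'\ge-\xi_n/s_n$, we have $\xi_n\ge a_n/2$ on $(T-s_n/2,T)$. On $J_{n+1}$,
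\[
s_{n+1}\xi_{n+1}'=(\Lambda-1)\xi_{n+1}+\eps\xi_n,\qquad\text{so}\qquad a_{n+1}\ge\frac{\eps a_n}2\cdot\frac{e^{(\Lambda-1)/2}-1}{\Lambda-1}.
\]
Fix $\Lambda=\Lambda(\eps)$ so large that $a_{n+1}\ge2a_n$. Then
\begin{equation}\label{eq:blow}
\|u\|_{\sL(X_1)}\gtrsim\Big(s_n^{-1}\int_{T-s_n/2}^T\xi_n^p\dd t\Big)^{1/p}\gtrsim a_n\ge2^{n-1}a_1 .
\end{equation}

\emph{Step 2 (proof of (2)).} Take $s_n=2^{-n-1}T$, $\eps=1$, $A=A_0$ and $B_N=-\one_{J_1\cup\dots\cup J_N}(P+\Lambda Q)$. Then $b_N=C\sum_{n\le N}s_n^{-1/q}\one_{J_n}$ is a majorant with the stated norm, and \eqref{eq:blow} remains valid for $n=N$.

\emph{Step 3 (proof of (1)).} Choose $s_n$ with $\inf_ns_n^{1/q}b^*(s_n)>0$, and fix $0<\vartheta<\frac1{p'}-\gamma$. Let $u\in\sE_\tau$, and take $g$ from Lemma \ref{lem:point}. For $t\in J_{n+1}$ with $t<\tau$, \eqref{eq:K} and H\"older's inequality give
\[
s_n^{1-p}|u_n(t)|^p\lesssim\int_0^{s_n}(s/s_n)^{\vartheta p}g(t-s)^p\dd s\le\int_{T-2s_n}^\tau\Big(\frac{T-s}{s_n}\Big)^{\vartheta p}g(s)^p\dd s .
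\]
Summing over $n$ produces a geometric series, so $\|Pu\|_{\sL_\tau(X_0)}\lesssim\|u\|_{\sE_\tau}$. By a Neumann series, $A=A_0-\eps P$ has maximal $\sL$-regularity for small $\eps$. It satisfies Assumption \ref{ass}(2). Since $P$ vanishes on $(0,T/2)$, a cut-off shows that $A$ is bounded on all of $\MRp$.

Put $B=-\Lambda Q$. Then $\|B(t)\|\le Cb^*(T-t)$, and rescaling the norm of $X_1$ removes $C$. By \eqref{eq:blow} there is no solution in $\sL(X_1)$.
\end{proof}

\section{Perturbations beyond integrability: the exact condition}\label{sec:exact}

\subsection{Main result}
We return to the full range $0<\alpha+\gamma<1$.

\begin{theorem}\label{thm:exact}
For measurable $b\colon[0,T]\to[0,\infty)$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $V_b$ is bounded on $\sL$ and $\|V_b^n\|^{1/n}\to0$.
\item $A+B$ has maximal $\sF$-regularity whenever $X_0,X_1,A,B$ satisfy Assumption \ref{ass} and $\sup_t\|A(t)\|_{\calL(X_1,X_0)}<\infty$.
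\item Problem \eqref{eq:main} has a solution in $\sL(X_1)$ whenever $X_0,X_1,A,B$ satisfy Assumption \ref{ass}, $A$ is time-independent, and $f\in\sL(X_0)$.
\end{enumerate}
\end{theorem}

Clearly (2) implies (3). The difficulty in (1)$\Rightarrow$(2) is that a merely measurable $A$ provides no kernel bounds, so $BS$ need not be dominated by $V_b$. We show that domination holds up to pieces of small norm, and that this is enough.

\subsection{Proof of sufficiency}
In this subsection $A$ is bounded and has maximal $\sL$-regularity. Constants may also depend on $M$ and $\sup_t\|A(t)\|$. Let $\calM$ be the uncentered Hardy--Littlewood maximal operator on $\R$. It is bounded on $L^r(\R,|t|^a\dd t)$ for $r>1$ and $-1<a<r-1$; see \cite[Ch.\ 7]{Gr}.

The first lemma says that maximal regularity is open in $p$. In the presence of an autonomous reference operator, and without weights, this is proved in \cite[\S3]{DER} by Sneiberg's theorem. We give a direct argument that needs no such operator.

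\begin{lemma}\label{lem:open}
There are $1<p_0<p<p_1$ such that, for $r\in\{p_0,p_1\}$, $\tau\le T$ and $z\in\MRp_0$,
\[
\int_0^\tau[z]^r\dd m\lesssim\int_0^\tau\|z'+Az\|_{X_0}^r\dd m .
\]
\end{lemma}

\begin{proof}
Put $g=[z]\one_{(0,\tau)}$ and $F=\|z'+Az\|_{X_0}$, and restrict $m$ to $(0,\tau)$.

\emph{Step 1 (Lipschitz truncation).} For $\mu>0$ let $\Omega_\mu=\{\calM g>\mu\}$, $d(t)=\frac12\operatorname{dist}(t,\R\setminus\Omega_\mu)$, and
\[
z_\mu(t)=\int_0^1z(t-sd(t))\dd s,\qquad t\le\tau .
\]
The maps $t\mapsto t-sd(t)$ are bi-Lipschitz, uniformly in $s$. So $z_\mu$ is absolutely continuous, $z_\mu(0)=0$, and $z_\mu'=\int_0^1(1-sd')z'(\cdot-sd)\dd s$. Off $\Omega_\mu$ we have $z_\mu=z$ and, a.e., $z_\mu'=z'$. For $t\in\Omega_\mu$, the interval $[t-2d(t),t+2d(t)]$ meets the complement of $\Omega_\mu$, which gives $[z_\mu]\le6\mu$ a.e.\ on $\Omega_\mu$. Maximal regularity, applied to $z-z_\mu$ and to $z_\mu$, yields
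\begin{equation}\label{eq:level}
\int_Eg^p\dd m\lesssim\int_EF^p\dd m+\mu^pm(\Omega_\mu)\qquad\text{for }E=\Omega_\mu\text{ and for }E=\R\setminus\Omega_\mu .
\end{equation}
Fix $r_0\in(1+\kappa,p)$, and let $0<\eps<(p-r_0)/2$. The constants below do not depend on $\eps$.

\emph{Step 2 ($r=p+\eps$).} Let $W=\min(\calM g,k)$ and $Y=\int g^pW^\eps\dd m<\infty$. Multiply \eqref{eq:level} for $E=\Omega_\mu$ by $\eps\mu^{\eps-1}$ and integrate over $(0,k)$. This gives
\[
Y\lesssim\int F^pW^\eps\dd m+\eps\int W^r\dd m .
\]
From $m(\Omega_\mu)\lesssim\mu^{-r_0}\int_{\{g>\mu/2\}}g^{r_0}\dd m$ we get $\int W^r\dd m\lesssim\int g^{r_0}\min(2g,k)^{r-r_0}\dd m\lesssim Y$. Hence $Y\lesssim(\int F^r\dd m)^{p/r}Y^{\eps/r}+\eps Y$. For small $\eps$ we absorb the last term and let $k\to\infty$.

\emph{Step 3 ($r=p-\eps$).} Let $Y=\int g^p(\calM g)^{-\eps}\dd m<\infty$. Multiply \eqref{eq:level} for $E=\R\setminus\Omega_\mu$ by $\eps\mu^{-\eps-1}$ and integrate over $(0,\infty)$. Since $F\lesssim g\le\calM g$,
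\[
Y\lesssim\int F^r\dd m+\eps\int(\calM g)^r\dd m\lesssim\int F^r\dd m+\eps\int g^r\dd m .
\]
By H\"older's inequality, $\int g^r\dd m\le Y^{r/p}(\int(\calM g)^r\dd m)^{\eps/p}$, so $\int g^r\dd m\lesssim Y$. Again we absorb the last term.
\end{proof}

For $r>0$ define the backward maximal function
\[
\calM_rF(t)=\sup_{0\le a<t}\Big(\frac1{m((a,t))}\int_a^tF^r\dd m\Big)^{1/r}.
\]
It is bounded on $\sL$ for $r<p$.

\begin{lemma}\label{lem:good}
There is $\delta>0$ such that, if $z\in\MRp_0$, $\|z'+Az\|_{X_0}\le F\in\sL$ and $\lambda\ge1$, then
\[
\big\|[z]\one_{\{[z]>\lambda\calM_{1/2}F\}}\big\|_\sL\lesssim\lambda^{-\delta}\|F\|_\sL .
\]
\end{lemma}

\begin{proof}
We keep $g$, $\Omega_\mu$ and $z_\mu$ from the previous proof, with $\tau=T$.

\emph{Step 1 (the estimate with $\calM_{p_0}$).} Let $J=(a,c)$ be a component of $\Omega_\mu\cap(0,T)$. Let $y_1,y_2\in\MRp_0$ solve $y'+Ay=\one_J(z'+Az)$ and $y'+Ay=\one_J(z_\mu'+Az_\mu)$, respectively. Since $z(a)=z_\mu(a)$, uniqueness gives $z-z_\mu=y_1-y_2$ on $J$. So $g\le6\mu+[y_1]+[y_2]$ there. By Lemma \ref{lem:open},
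\[
\int_J[y_2]^{p_1}\dd m\lesssim\mu^{p_1}m(J),\qquad\int_a^t[y_1]^{p_0}\dd m\lesssim m(J)\,\calM_{p_0}F(t)^{p_0}\quad(t\in J).
\]
Given $\zeta>0$, let $t$ approach the supremum of $J\cap\{\calM_{p_0}F\le\zeta\}$ from within that set. Chebyshev's inequality and summation over $J$ give, for $\Lambda\ge1$,
\[
m(\{g>\Lambda\mu,\ \calM_{p_0}F\le\zeta\})\lesssim\big(\Lambda^{-p_1}+(\zeta/(\Lambda\mu))^{p_0}\big)m(\Omega_\mu).
\]
(For $\Lambda\le18$ this is trivial.) Take $\Lambda=\lambda^{p_0/p_1}$, $\mu=\nu/\Lambda$ and $\zeta=2\nu/\lambda$. The right-hand side is then $\lesssim\Lambda^{-p_1}m(\Omega_{\nu/\Lambda})$. A point with $g>\lambda\calM_{p_0}F$ belongs to the set on the left for all $\nu\in(g/2,g)$. Integrating against $\nu^{p-1}\dd\nu$ therefore yields
\begin{equation}\label{eq:good}
\int_{\{g>\lambda\calM_{p_0}F\}}g^p\dd m\lesssim\Lambda^{p-p_1}\|\calM g\|_\sL^p\lesssim\lambda^{-(p_1-p)p_0/p_1}\|F\|_\sL^p .
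\end{equation}

\emph{Step 2 (passing to $\calM_{1/2}$).} Fix $p_2\in(p_0,p)$. By H\"older's inequality, there is $\vartheta\in(0,1)$ with $\calM_{p_0}F\le(\calM_{1/2}F)^\vartheta(\calM_{p_2}F)^{1-\vartheta}$. On the set $\{\lambda^{2/\vartheta}\calM_{1/2}F<g\le\lambda\calM_{p_0}F\}$ this implies $g\le\lambda^{-1}\calM_{p_2}F$. Together with \eqref{eq:good}, this proves the claim with $\lambda^{2/\vartheta}$ in place of $\lambda$.
\end{proof}

The exponent $\frac12$ is chosen so that the maximal function can be removed pointwise.

\begin{lemma}\label{lem:absorb}
If $H=I^\gamma G$ with $G\ge0$, then $I^\alpha\calM_{1/2}H\lesssim I^\alpha H$.
\end{lemma}

\begin{proof}
Since $m((a,t))\ge t^\kappa(t-a)/(1+\kappa)$, the averages in $\calM_r$ are dominated by the unweighted ones.

If $\alpha>0$, fix $t$. On $(0,t)$ we have $\calM_{1/2}H\lesssim(\calM(H^{1/2}\one_{(0,t)}))^2$. The claim follows from the boundedness of $\calM$ on $L^2(\R,|t-s|^{\alpha-1}\dd s)$.

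If $\alpha=0$, then $\gamma>0$. We have $\frac1\eta\int_{x-\eta}^xs_+^{\gamma-1}\dd s\le\gamma^{-1}x^{\gamma-1}$ for $x,\eta>0$. Hence $\calM_{1/2}H\le\calM_1H\lesssim H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}, {\rm(1)$\Rightarrow$(2)}]
\emph{Step 1 (one iteration).} Let $h\in\sN$ and $H=I^\gamma\|h\|_R$. Take $z$ and $g=H+[z]$ from Proposition \ref{prop:S} with $f=h$, and apply Lemma \ref{lem:good} with $F=CH$. Split $[z]$ according to the dyadic size of $[z]/\calM_{1/2}F$, and add $H$ to the lowest piece. This gives $g=\sum_{j\ge0}g_j$ with
\[
0\le g_j\lesssim2^j\calM_{1/2}H,\qquad\|g_j\|_\sL\lesssim2^{-\delta j}\|H\|_\sL .
\]
Put $h_j=(I^\alpha g_j/I^\alpha g)\,BSh$, with $0/0=0$. Then $BSh=\sum_jh_j$, and $\|h_j\|_R\lesssim bI^\alpha g_j$ by \eqref{eq:S}. Using Lemma \ref{lem:absorb} for the second estimate, we obtain
\begin{equation}\label{eq:two}
\|h_j\|_\sN\le C_12^{-\delta j}\|h\|_\sN,\qquad I^\gamma\|h_j\|_R\le C_12^j\,V_b\big(I^\gamma\|h\|_R\big)\ \text{ a.e.}
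\end{equation}
Here $C_1$ also depends, increasingly, on $\|V_b\|$.

\emph{Step 2 ($n$ iterations).} The series $\sum_jh_j$ converges absolutely in $\sN$, and $BS$ is bounded and linear. So we may apply Step 1 to each $h_j$, and so on. This gives $(BS)^nh=\sum_{\mathbf j}h_{\mathbf j}$, summed over $\mathbf j\in\{0,1,\dots\}^n$. Write $|\mathbf j|=j_1+\dots+j_n$. We iterate each estimate in \eqref{eq:two} separately, using that $V_b$ is positive:
\[
\|h_{\mathbf j}\|_\sN\le C_1^n\min\big(2^{-\delta|\mathbf j|},\,2^{|\mathbf j|}\|V_b^n\|\big)\|h\|_\sN\le C_1^n\,2^{-\delta|\mathbf j|/2}\|V_b^n\|^\vartheta\|h\|_\sN,\qquad\vartheta=\frac{\delta}{2(1+\delta)} .
\]
Summing over $\mathbf j$ gives
\[
\|(BS)^n\|_{\calL(\sN)}\le C_2^n\|V_b^n\|^\vartheta .
\]
By (1), the Neumann series for $(1+BS)^{-1}$ converges, uniformly over the intervals $(0,\tau)$. Now (2) follows from \eqref{eq:red}.
\end{proof}

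\subsection{Proof of necessity}

\begin{proof}[Proof of Theorem \ref{thm:exact}, {\rm(3)$\Rightarrow$(1)}]
By rescaling, (3) also holds for every multiple of $b$.

\emph{Step 1 (the operator $A$).} Let $Z_N=\ell^\infty_{N+1}\oplus_1\ell^1_{N+1}$, with elements $(x^\infty,x^1)$ and coordinates $n=0,\dots,N$. Let $X_0$ be the $\ell^p$-sum of the $Z_N$. Let $A$ multiply all $n$-th coordinates by $2^n$, and let $X_1=D(A)$ with norm $\|Ax\|_{X_0}$.

We have $2^ne^{-2^n\cdot}*|\phi|\le\calM\phi$. This gives maximal $\sL$-regularity on $\ell^\infty_{N+1}$, and by duality on $\ell^1_{N+1}$, uniformly in $N$. Hence $A$ has maximal $\sL$-regularity on $X_0$.

\emph{Step 2 (the operator $B$).} Let $d_\beta=(2^{-n\beta})_{n=0}^N$ and $\zeta_N=(d_0,e_N)$. Define
\[
y_N=\begin{cases}(d_\gamma,d_\gamma),&\gamma>0,\\ \zeta_N,&\gamma=0,\end{cases}\qquad
\ell_N(x)=\begin{cases}\sum_n2^{n(1-\alpha)}x_n^\infty,&\alpha>0,\\ \sum_n2^nx_n^1,&\alpha=0.\end{cases}
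\]
The projection $\pi_n$ onto all $n$-th coordinates satisfies $\|\pi_nx\|_{X_0}\le K(2^{-n},x)$. It follows that $\|(\ell_N(x_N))_N\|_{\ell^p}\lesssim\|x\|_D$. Also $\|(a_Ny_N)_N\|_R\lesssim\|a\|_{\ell^p}$, since $\sum_n\min(1,\eta2^n)2^{-n\gamma}\lesssim\eta^\gamma$ for $\gamma>0$. Both estimates are immediate when $\alpha=0$, respectively $\gamma=0$.

Fix $c>0$, let $b_N=c\min(b,N)$, and put
\[
B(t)x=-\big(b_N(t)\ell_N(x_N)y_N\big)_N .
\]
Then $\|B(t)\|_{\calL(D,R)}\lesssim cb(t)$. In each block, \eqref{eq:main} is a finite linear system with bounded coefficients, so its solution is unique and depends continuously on $f$. By (3) and the closed graph theorem, $\|u\|_{\sL(X_1)}\le C_c\|f\|_{\sL(X_0)}$.

\emph{Step 3 (recovering $V_b$).} Put $k_\beta^N(t)=\sum_{n=0}^N2^{n(1-\beta)}e^{-2^nt}$ for $\beta>0$, and $k_0^N(t)=2^Ne^{-2^Nt}$. In all cases,
\[
\ell_N(e^{-tA}\zeta_N)=k_\alpha^N(t),\qquad\ell_N(e^{-tA}y_N)=k_{1/q}^N(t),\qquad\|(Ae^{-tA}y_N)^1\|_{\ell^1}=k_\gamma^N(t).
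\]
Let $0\le\phi\in\sL$, and let $u^N$ be the solution for $f=\phi\,\zeta_N$, placed in the $N$-th block. The function $G=b_N\ell_N(u^N)$ solves the Volterra equation $G=b_N(k_\alpha^N*\phi+k_{1/q}^N*G)$, which has a bounded kernel. So $G$ is the sum of its Neumann series, whose terms are nonnegative. For each $j\ge1$ we conclude that
\[
\|u^N\|_{X_1}\ge k_\gamma^N*G\ge k_\gamma^N*\big(b_Nk_{1/q}^N*\big)^{j-1}\big(b_N\,k_\alpha^N*\phi\big).
\]
There is $c_0>0$, independent of $c$, such that for $\beta\in\{\alpha,\gamma,1/q\}$ and all $\psi_N\ge0$,
\[
\liminf_Nk_\beta^N*\psi_N\ge c_0I^\beta\big(\liminf_N\psi_N\big)\quad\text{a.e.}
\]
For $\beta>0$ this is Fatou's lemma. For $\beta=0$, apply Lebesgue's differentiation theorem to $\min(i,\inf_{N\ge i}\psi_N)$ and let $i\to\infty$.

Since $I^{1/q}=I^\alpha I^\gamma$, we get $\liminf_N\|u^N\|_{X_1}\ge c_0(cc_0)^jV_b^j\phi$. Fatou's lemma now gives
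\[
c_0(cc_0)^j\|V_b^j\|\le2C_c\qquad(j\ge1).
\]
As $c$ is arbitrary, (1) follows.
\end{proof}

\subsection{Two consequences}

\begin{remark}[The range in Corollary \ref{cor:Lorentz} is optimal]\label{rem:range}
Let $s\downarrow0$. If $\gamma\ge\theta_\kappa$, take $b_s=s^{-1/q}\one_{(s,2s)}$ and $\phi=\one_{(0,s)}$. Then $V_{b_s}\phi(t)\gtrsim s^{1-\gamma}t^{\gamma-1}$ for $t>2s$, so $\|V_{b_s}\|\gtrsim\log^{1/p}(1/s)$.

If $\alpha\ge\frac1p$, take $b_s=s^{-1/q}\one_{(T-s,T)}$ and $\phi=(T-t)^{-1/p}\one_{(T/2,T-s)}$. Then $V_{b_s}\phi\gtrsim s^{-1/p}\log(1/s)$ on $(T-s/2,T)$, so $\|V_{b_s}\|\gtrsim\log^{1/p'}(1/s)$.

In both cases $\|b_s\|_{L^q}=1$. A suitable series $b=\sum_k2^{-k}b_{s_k}$ therefore lies in $L^q$ and has unbounded $V_b$. By Theorem \ref{thm:exact}, solvability then fails even for some time-independent $A$.
\end{remark}

\begin{remark}[Boundedness of $A$ is needed in Theorem \ref{thm:exact}]\label{rem:example}
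Let $\gamma=\kappa=0$ and $q>p$. Put $s_n=2^{-n^2-1}T$, $J_n=(T-s_n,T-s_n/2)$ and $b=\sum_ns_n^{-1/q}\one_{J_n}$. Then $V_b$ is bounded by \eqref{eq:weak}. By scaling, $\|V_{b\one_{J_n}}\|$ does not tend to zero.

Nevertheless $V_b$ is quasinilpotent. It suffices to check this for its compression to $L^p(\bigcup_nJ_n)$, which is block triangular. Every diagonal block is isometrically similar to the quasinilpotent operator $2^{-\alpha}I^\alpha$ on $L^p(0,1)$. For $k>n$, the block from $J_n$ to $J_k$ is compact and has norm $\lesssim(s_k/s_n)^{1/p-\alpha}$, and these norms are summable. The compression is thus a compact perturbation of a quasinilpotent operator, so any nonzero spectral value is an eigenvalue. The first nonzero block of an eigenfunction would be an eigenfunction of a diagonal block, which is impossible.

Hence this $b$ is admissible for every bounded $A$. On the other hand, the proof of Proposition \ref{prop:sharp}(1), with these $s_n$, gives an unbounded $A$ for which it is not.
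\end{remark}

\end{document}
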